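\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kb}{\bar{k}}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Almost homogeneous varieties]{Strong rational connectedness of almost homogeneous varieties over perfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal variety over a perfect field, on which a connected linear algebraic group acts with a dense orbit containing a rational point. We show that if $X$ has only constant regular functions, then any closed points $P_1,\ldots,P_r$, singular or not, lie on a rational curve which is defined over the ground field and moves off every subset of codimension $\geq 2$ while the $P_i$ stay fixed (see Main Theorem). The condition on functions is necessary. For complete toric varieties this answers a question of Chen and Shokurov. It also follows that a homogeneous space of a connected linear algebraic group is rationally connected if and only if its regular functions are constant.
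\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of rationally connected varieties goes back to Campana (\cite{ca92}) and to Koll\'ar, Miyaoka and Mori (\cite{kmm92}). One of its basic results is that, over an algebraically closed field, every finite subset of a smooth projective separably rationally connected variety lies on a very free rational curve.

On a singular variety one also wants the curves to avoid the singularities. Keel and McKernan (\cite{km99}) found such curves on log del Pezzo surfaces. C.~Xu (\cite{xu12}) showed that the smooth loci of these surfaces are strongly rationally connected in the sense of Hassett and Tschinkel (\cite{ht08}): a very free curve passes through every point. Chen and Shokurov (\cite{cs09}) treated complete toric varieties over an uncountable algebraically closed field of characteristic $0$. They constructed a geometrically free rational curve (see Definition~\ref{D:free}) through any finite set of points, which is free over these points if they are smooth. They asked whether the same is true over every algebraically closed field, or every perfect field.

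Recently Z.~Xu (\cite{xu26}) and Chen and Tseng (\cite{ct26}) proved that the smooth locus of a complex klt Fano variety is rationally connected. J.~Xu and Z.~Xu (\cite{xx26}) proved that a smooth quasi-projective variety with one very free curve has a very free curve through any finite set. The last result holds in every characteristic, but it needs an algebraically closed field and a very free curve to start from. In positive characteristic the smooth locus of a toric variety may contain none (see \cite{jlr26}). For toric varieties, related approximation theorems have been obtained from Cox coordinates by Moerman (\cite{mo24}); see also Wei, Xu and Zhu (\cite{wxz26}) and Wang (\cite{wa26}), who work over number fields and assume only that the regular functions are constant.

A parallel problem concerns homogeneous spaces. A subgroup $H$ of a linear algebraic group $G$ is \emph{epimorphic} if all regular functions on $G/H$ are constant (\cite{bb92}). This is necessary for $G/H$ to be connected by complete rational curves. Bien, Borel and Koll\'ar (\cite{bbk96}) proved rational connectedness under additional hypotheses on $H$.

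We solve both problems together. In the whole paper $k$ is a perfect field, possibly finite, and $G$ is a smooth connected linear algebraic group over $k$. A $G$-variety $X$ is called \emph{almost homogeneous} if it has a point $x_0\in X(k)$ whose orbit map $G\to X$, $g\mapsto gx_0$, is dominant. The stabilizer may be disconnected or nonreduced.

\begin{maintheorem}
Let $X$ be a normal almost homogeneous variety of positive dimension over a perfect field $k$. The following are equivalent.
\begin{enumerate}
\item $\OO(X)=k$. (This holds if $X$ is complete.)
\item There is a flat morphism $U\to X$, where $U$ is the complement of a closed subset of codimension $\geq 2$ in a projective space over $k$.
\item For any distinct closed points $P_1,\ldots,P_r\in X$, $r\geq1$, there is a rational curve $f:\PP^1_k\to X$ which is geometrically free over $P_1,\ldots,P_r$.
\end{enumerate}
Suppose that these conditions hold, that the orbit map is separable, and that the $P_i$ are smooth points. Then $f$ can be chosen free over the $P_i$ if and only if $H^0(X^{sm},\Omega^1)=0$. In characteristic $0$ this is always the case.
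\end{maintheorem}

The proof gives the following concrete form of (3). Let $S\subset X$ be closed of codimension $\geq 2$; if $k$ is finite, assume that $x_0\notin S$. Then there are a rational curve $f$ over $k$ and closed points $Q_i\in\PP^1$ such that
\[
f(Q_i)=P_i,\qquad f^{-1}(S)\subseteq\{Q_1,\ldots,Q_r\}.
\]

The first corollary answers the question of Chen and Shokurov.

\begin{corollary}\label{C:toric}
Let $X$ be a complete toric variety of positive dimension over a perfect field $k$, with torus split or not. Over any nonempty finite set of closed points there is a geometrically free rational curve. If the points are smooth, the curve can be chosen free over them if and only if the primitive generators of the rays of the fan span $\Lambda\otimes k$, where $\Lambda$ is the geometric cocharacter lattice.
\end{corollary}

We know of no earlier proof of the second corollary, even over $\mathbb{C}$.

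\begin{corollary}\label{C:hom}
Let $k$ be algebraically closed and $H\subsetneq G$ a closed subgroup scheme. The following are equivalent.
\begin{enumerate}
\item $H$ is epimorphic.
\item Every finite subset of $G/H$ lies on a rational curve $\PP^1\to G/H$.
\item Every vector bundle on $G/H$ has a finite-dimensional space of sections.
\end{enumerate}
In particular, induction from an epimorphic subgroup takes finite-dimensional modules to finite-dimensional modules.
\end{corollary}

Main Theorem also covers complete spherical varieties, Schubert varieties and normal equivariant compactifications of connected linear groups. It does not cover Fano type varieties without a dense orbit, and we do not decide when $f$ can be free if the orbit map is inseparable.

Our curves are not obtained by smoothing combs. We attach to the boundary of the orbit finitely many families of formal loops in $G$, and modify the trivial $G$-bundle on $\PP^1$ by many of these loops in general position. The main point is that the new bundle is again trivial. Its trivializations give rational curves in $X$ with a rational parameter space, and from them we build the morphism in (2). Placing local data at many points of a curve, and reading off semistability from the resulting bundle, is an idea of Faltings and W\"ustholz (\cite{fw94}), who used filtrations. The substitution in Lemmas~\ref{L:proj} and~\ref{L:product} is a variant of Gromov's localization of sprays (\cite{gr89}); a similar device appears in \cite{xx26}.

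\section{Preliminaries}

Varieties are separated and geometrically integral. An open subset is \emph{big} if its complement has codimension $\geq 2$. By a \emph{rational curve} we mean a nonconstant $k$-morphism from $\PP^1$, also when the target is not complete. The coordinate on $\PP^1$ is $z$.

\begin{definition}[cf. \cite{cs09}]\label{D:free}
Let $f:\PP^1\to X$ be a rational curve and $B=\{Q_1,\ldots,Q_r\}$ a set of closed points of $\PP^1$ with $f(Q_i)=P_i$. We call $f$ \emph{geometrically free} over the $P_i$ if there are a variety $T$ and a morphism $\PP^1\times T\to X$, with nonconstant members $f_t$, such that

1) $f=f_{t_0}$ for some $t_0\in T(k)$;

2) $f_t|_B=f|_B$ for all $t$;

3) for every closed $S\subset X$ of codimension $\geq2$, we have $f_t^{-1}(S)\subseteq B$ for all $t$ in a dense open subset of $T$.

We call $f$ \emph{free} over the $P_i$ if it lies in the smooth locus $X^{sm}$ and $f^*T_X(-B)$ is globally generated.
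\end{definition}

Condition 3) is slightly stronger than the one in \cite{cs09}, where the curve may return to the $P_i$. A curve which is free over the $P_i$ is geometrically free over them, because its deformation space with $f|_B$ fixed is smooth at $f$ and the evaluation map is smooth away from $B$ (\cite{kol96} II.3.5, II.3.7).

\begin{example}\label{E:toric}
Let $X$ be a split toric variety with $\OO(X)=k$. The rays of its fan generate $\Lambda\otimes\mathbb{R}$ as a cone. So we can list all their primitive generators, with repetitions, as $v_0,\ldots,v_l$ with $\sum v_i=0$. The map $(y_0:\cdots:y_l)\mapsto\prod y_i^{v_i}$ is a surjection of tori and sends each coordinate hyperplane dominantly to a boundary divisor. Hence it is flat on a big open subset of $\PP^l$. This form of Cox's construction (\cite{cox95}) is the model for Main Theorem (2).

The bundle of logarithmic $1$-forms on $X^{sm}$ is trivial. Its sections are the linear forms on $\Lambda\otimes k$, and their residues are their values on the $v_i$. Thus $H^0(X^{sm},\Omega^1)=0$ if and only if the $v_i$ span $\Lambda\otimes k$. This fails for the surface with rays $(2,-1),(-1,2),(-1,-1)$ in characteristic $3$.
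\end{example}

\begin{example}
The hypotheses on the field cannot be dropped. Over the imperfect field $\mathbb{F}_p(a,b)$, the closed point $(1:a^{1/p}:b^{1/p})$ of $\PP^2$ is not in the image of any morphism from $\PP^1$, since its residue field lies in no simple extension. Over a finite field no rational curve avoids the finite set $X(k)$.
\end{example}

On projective space we need the following interpolation lemma.

\begin{lemma}\label{L:proj}
Let $Z\subset\PP^l$ be closed of codimension $\geq2$, let $o\in\PP^l(k)$, and let $B\subset\PP^1$ be a nonempty finite set of closed points. For each $Q\in B$ let $\eta_Q\in\PP^l(\widehat{\OO}_Q)$. There are $k$-morphisms $\ell:\PP^1\to\PP^l$ of arbitrarily large degree which agree with the $\eta_Q$ to any given order and satisfy $\ell(\PP^1\setminus B)\cap Z\subseteq\{o\}$.
\end{lemma}

\begin{proof}
Take coordinates $(w:m_1:\cdots:m_l)$ with $o=(1:0:\cdots:0)$. The projection of $Z\setminus\{o\}$ from $o$ is not dense, so a nonconstant form $\theta(m)$ vanishes on $Z$. By weak approximation in $k(z)$, choose $m\in k(z)^l$ close to the $m$-coordinates of the $\eta_Q$, with $\theta(m)\neq0$. Let $B'$ be a nonempty finite set, disjoint from $B$, such that $m$ is regular and $\theta(m)$ is a unit outside $B\cup B'$. Choose $w\in k(z)$ close to the $w$-coordinates of the $\eta_Q$ and with poles of large order on $B'$. Then $\ell=(w:m)$ has large degree and sends $B'$ to $o$. At a point outside $B\cup B'$, either $\ell=o$ or $\theta(\ell)\neq0$.
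\end{proof}

Next we recall how loops modify bundles. A \emph{module} is a finite-dimensional representation of $G_{\kb}$. An \emph{eigenvector} is a nonzero vector that spans a submodule. The \emph{order} of a vector of Laurent series is the least order of its coordinates. A \emph{loop} is an element of $G(K((u)))$, where $K$ is a field containing $k$. It is \emph{regular} if it lies in $G(K[[u]])$.

\begin{definition}\label{D:bundle}
A \emph{system of loops} $c$ over $\kb$ consists of a finite subset of $\A^1(\kb)$, its \emph{support}, and a loop $\gamma_p\in G(\kb((z-p)))$ for each $p$ in the support. At all other points of $\PP^1$ we put $\gamma_p=1$. For a module $V$, let $E_c(V)$ be the vector bundle on $\PP^1$ whose stalk at $p$ is
\[
\{v\in V\otimes\kb(z):\ \ord_p(\gamma_pv)\geq0\}.
\]
For a linear subspace $W\subseteq V$, let $E_c(W)\subseteq E_c(V)$ be the subbundle with generic fibre $W\otimes\kb(z)$. The same definitions apply over extensions of $\kb$.
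\end{definition}

The functor $V\mapsto E_c(V)$ is exact. If a subbundle $F\subseteq E_c(V)$ of rank $i$ has Pl\"ucker vector $\omega\in\bigwedge^iV\otimes\kb(z)$, then
\begin{equation}\label{eq:deg}
\deg F=\sum_{p\in\PP^1}\ord_p(\gamma_p\omega).
\end{equation}

Write $\mu(E)$ for the largest degree of a line subbundle of a bundle $E$ on $\PP^1$. The poles of a section of $E_c(W)(e)$ on $\A^1$ are bounded by those of the $\gamma_p^{-1}$, so these sections are the solutions of a finite linear system. In the families of systems used below, the points of the support stay distinct, the pole orders are bounded, and the Laurent coefficients vary algebraically. Hence $\mu(E_c(W))$ is upper semicontinuous in $c$. The degree of $E_c(V)$ is locally constant, since the orders of $\det\gamma_p$ and of its inverse are both upper semicontinuous. So triviality of $E_c(V)$ is an open condition.

Let $R$ be the quotient of $G_{\kb}$ by its unipotent radical, and fix a maximal torus of $R$. Every irreducible module is an $R$-module. By a theorem of Grothendieck and Harder, a Zariski locally trivial $R$-bundle on $\PP^1$ is induced from $\OO(1)$ by a cocharacter of this torus. In terms of loops it reads as follows.

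\begin{theorem}[\cite{gr57}, \cite{ha68}; see also \cite{mt16}]\label{T:GH}
For every system of loops $c$ over $\kb$ there are a cocharacter $\lambda$ and an element $h\in R(\kb(z))$, regular at $\infty$, such that the loop $z^\lambda h\gamma_p^{-1}$ in $R$ is regular for every $p\in\A^1$.
\end{theorem}

We call $(\lambda,h)$ a \emph{splitting} of $c$. For an $R$-module $V$ with weight spaces $V_\chi$, multiplication by $z^\lambda h$ gives
\begin{equation}\label{eq:split}
E_c(V)\cong\bigoplus_\chi V_\chi\otimes\OO(\langle\chi,\lambda\rangle).
\end{equation}
We fix irreducible modules $V_1,\ldots,V_m$ whose weights together span the rational character space of the maximal torus.

\section{Proof of Main Theorem}

Most of the work lies in the implication (1)$\Rightarrow$(2). We prove it with one addition, which is needed over finite fields.

\begin{mainlemma}
Let $X$ be a normal almost homogeneous variety of positive dimension with $\OO(X)=k$. There is a rational map $\Phi:\PP^l\dashrightarrow X$ over $k$ which is defined and flat on a big open subset, and which is defined at a point $o\in\PP^l(k)$ with $\Phi(o)=x_0$.
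\end{mainlemma}

We keep these hypotheses until Main Lemma is proved. We begin by constructing the loops.

Choose a projective compactification $\overline G$ of $G$. Let $\Gamma$ be the normalization of the closure of the graph of the orbit map in $\overline G\times X$. Then $G$ is open in $\Gamma$, and the orbit map extends to a proper surjection $\pi:\Gamma\to X$. Let $Y_1,\ldots,Y_s$ be the prime divisors of $\Gamma$ which lie outside $G$ and whose images in $X$ have codimension $\leq1$.

Since $k$ is perfect, we may replace each $Y_j$ by a smooth dense affine open subset with two properties. First, $Y_j$ is cut out by one equation $u$ in an affine open subset of $\Gamma$, the rest of which lies in $G$. Second, $Y_j$ is finite \'etale over an affine open subset $Y_j^0$ of an affine space, and $k[Y_j]$ is free over $k[Y^0_j]$. By smoothness, the completion of $\Gamma$ along $Y_j$ has ring $k[Y_j][[u]]$. This gives an element of $G(k[Y_j]((u)))$, and hence a loop $\gamma_y(u)$ for each geometric point $y$ of $Y_j$. The arc $\gamma_y(u)x_0$ extends over $u=0$, where its value is $\pi(y)$.

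For a nonzero vector $v$ in a module, put
\[
d_j(v)=\sum_y\ord(\gamma_yv),\qquad d(v)=(d_1(v),\ldots,d_s(v))\in\mathbb{Z}^s,
\]
where $y$ runs over a general geometric fibre of $Y_j\to Y_j^0$. Then $d(v\otimes v')=d(v)+d(v')$, and $d$ takes finitely many values on each module. For a nonzero subspace $W$, let $d(W)$ be the value of $d$ on its Pl\"ucker vector. That vector is an eigenvector exactly when $W$ is a submodule.

The hypothesis $\OO(X)=k$ enters only through the next lemma.

\begin{lemma}\label{L:constant}
If $d_j(v)\geq0$ for all $j$, then $v$ is an eigenvector and $d(v)=0$.
\end{lemma}

\begin{proof}
Choose a finite Galois extension of $k$ over which $v$, its module, and the geometric components of the $Y_j$ are defined. Let $v'$ be the tensor product of the Galois conjugates of $v$. Along each geometric component of $Y_j$, the order of the function $g\mapsto gv'$ is a positive multiple of $d_j(v)$. Let $X'$ be the big open subset of $X$ obtained by removing the images of the other divisors of $\Gamma\setminus G$. As $\Gamma$ is normal, each coordinate of our function is regular on $\pi^{-1}(X')_{\kb}$. Since $\pi$ is proper, this coordinate is integral over the local rings of $X'_{\kb}$. Since $X$ is normal, its minimal polynomial over $\kb(X)$ has coefficients in $\OO(X'_{\kb})=\kb$, so it is constant. Thus $v'$ is invariant, and both assertions follow.
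\end{proof}

A \emph{block} of type $j$ consists of a geometric fibre of $Y_j\to Y_j^0$ together with a M\"obius transformation
\begin{equation}\label{eq:mobius}
z=p_y+\frac{b_yu}{1+b_y'u},\qquad b_y\neq0,
\end{equation}
for each point $y$ of the fibre. By \eqref{eq:mobius} we regard $\gamma_y(u)$ as a loop at $p_y$. For $\n=(n_1,\ldots,n_s)\in\mathbb{Z}_{>0}^s$, a \emph{configuration} of type $\n$ consists of $n_j$ blocks of type $j$ for each $j$, with all the points $p_y$ distinct. It is a system of loops.

We view $y\mapsto p_y,b_y,b'_y$ as three elements of the coordinate ring of the fibre, and expand them in a basis of $k[Y_j]$ over $k[Y_j^0]$. In this way configurations of type $\n$ are parametrized by a nonempty open subset $A(\n)$ of an affine space over $k$. A change of the coordinate $z$ by a M\"obius transformation which keeps the support in $\A^1$ takes a configuration to a configuration of the same type.

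Given $\n$ and $N\geq1$, let $\mu_N(W)$ be the minimum of $\mu(E_c(W))$ for $c\in A(N\n)(\kb)$. It is attained on a dense open subset.

\begin{lemma}\label{L:drift}
Let $W\neq0$ be a subspace of a module $V$. Assume that $\n\cdot d(W')<0$ for all subspaces $0\neq W'\subsetneq W$.
\begin{enumerate}
\item If $\n\cdot d(W)<0$, then $\mu_N(W)\to-\infty$ as $N\to\infty$.
\item If $W=V$ and $\n\cdot d(V)=0$, then $\mu_N(V)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from the empty system, we repeatedly add a general configuration of type $\n$. Let $w=\dim W$, and let
\[
E=\bigoplus_{i=1}^w\OO(a_i),\qquad E'=\bigoplus_{i=1}^w\OO(a'_i)
\]
be the bundles $E_c(W)$ before and after one step, with degrees in decreasing order. The loops and their inverses have poles of bounded order. So $E(-D)\subseteq E'\subseteq E(D)$ for a divisor $D$ whose degree $\beta\geq1$ does not depend on the step. Hence $|a_i'-a_i|\leq\beta$.

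Let $F_i=\OO(a_1)\oplus\cdots\oplus\OO(a_i)$, and let $F_i'\subseteq E'$ be the subbundle with the same generic fibre. Choose a Pl\"ucker vector $\omega(z)$ of this fibre whose coordinates are polynomials without a common zero. By \eqref{eq:deg}, a new block of type $j$ contributes
\[
\sum_y\ord_u\Bigl(\gamma_y(u)\,\omega\Bigl(p_y+\frac{b_yu}{1+b'_yu}\Bigr)\Bigr)
\]
to $\deg F_i'-\deg F_i$. This expression is defined and upper semicontinuous on the whole irreducible space of parameters, including $b_y=0$. For a general fibre and $p_y=b_y=0$ it equals $d_j(\omega(0))$. Also, $\omega(0)$ is the Pl\"ucker vector of an $i$-dimensional subspace of $W$. Thus for a general new configuration
\[
\deg F'_i-\deg F_i\leq\n\cdot d(\omega(0))\leq-1
\]
for all $i<w$, and in case (1) also for $i=w$.

Put $\sigma_i=\sum_{e\leq i}(a'_e-a_e)$, so that $\sigma_i\leq w\beta$. Suppose that $i<w$ and $a_i-a_{i+1}>2\beta$. The summands of $F_i'$ have degree $\geq a_i-\beta$, and those of $E'/F_i'$ have degree $\leq a_{i+1}+\beta$. So $F'_i$ is the sum of the first $i$ summands of $E'$, and $\sigma_i\leq-1$. In case (1) we also have $\sigma_w\leq-1$.

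Fix an integer $M\geq0$, with $M=0$ in case (2). Put
\[
\alpha_i=\max(a_i+M,0),\qquad \alpha_{w+1}=0,\qquad\Theta(E)=\sum_{i=1}^w\alpha_i^2.
\]
In case (2), $\deg E=0$ and hence $\alpha_w=0$. So in both cases, for each $i\leq w$, either $\sigma_i\leq-1$ or $\alpha_i-\alpha_{i+1}\leq2\beta$. Since $\max(a'_i+M,0)^2\leq(\alpha_i+a_i'-a_i)^2$, summation by parts gives
\[
\Theta(E')-\Theta(E)\leq2\sum_{i=1}^w(\alpha_i-\alpha_{i+1})\sigma_i+w\beta^2\leq-2\alpha_1+C,
\]
where $C=4w\beta(w\beta+1)+w\beta^2$.

If $\Theta(E)>wC^2$, then $\alpha_1>C$ and $\Theta$ drops. It never grows by more than $C$. Therefore $\Theta\leq wC^2+C$ from some step on, and
\[
\mu_N(W)\leq\sqrt{wC^2+C}-M\qquad\text{for }N\gg0.
\]
This proves (2). It also proves (1), since $C$ does not depend on $M$.
\end{proof}

\begin{lemma}\label{L:weights}
There is $\n\in\mathbb{Z}^s_{>0}$ with the following properties.
\begin{enumerate}
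\item In every module, $\n\cdot d(v)=0$ if $v$ is an eigenvector, and $\n\cdot d(v)<0$ for every other nonzero $v$.
\item There is a finite set $\mathcal{L}$ of cocharacters such that, for all $N\geq1$, every splitting $(\lambda,h)$ of a general $c\in A(N\n)$ has $\lambda\in\mathcal{L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma\subseteq\mathbb{Q}^s$ be the span of the values of $d$ on one-dimensional modules. Let $\mathcal{D}$ be the finite set of values of $d$ on those nonzero vectors in the exterior powers of $V_1,\ldots,V_m$ which are not eigenvectors.

We claim that the unit vectors of $\mathbb{Q}^s$ and the elements of $-\mathcal{D}$ satisfy no nontrivial nonnegative relation modulo $\Sigma$. After clearing denominators, such a relation says that
\[
d(v_0\otimes v_1\otimes\cdots\otimes v_e)=(c_1,\ldots,c_s),\qquad c_j\geq0,
\]
where $v_0$ spans a one-dimensional module and $v_1,\ldots,v_e$ are not eigenvectors. By Lemma~\ref{L:constant}, all $c_j$ vanish and the tensor is an eigenvector. Then so are its factors, and $e=0$. This proves the claim. By linear duality, the cone
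\[
\mathcal{C}=\{\n\in\Sigma^\perp:\ n_j>0\text{ for all }j,\ \ \n\cdot \mathbf{d}<0\text{ for all }\mathbf{d}\in\mathcal{D}\}
\]
is nonempty. It is open in $\Sigma^\perp$.

Let $\n\in\mathcal{C}$ be integral. Lemma~\ref{L:drift}(2) applies to each $V_i$, because $V_i$ is irreducible. The bundles $E_c(V_i)$ have degree $0$, so for general $c\in A(N\n)$ the degrees of all their summands are bounded independently of $N$. By \eqref{eq:split} this gives (2).

By \eqref{eq:split} again, $\mu_N(V)$ is bounded above for every irreducible module $V$. By exactness the same holds for every module. A nonzero $v\in V$ spans a line subbundle of degree $N\,\n\cdot d(v)$ in a general $E_c(V)$. Hence $\n\cdot d(v)\leq0$.

This inequality holds on all of $\mathcal{C}$. If it is an equality at one point of $\mathcal{C}$, then $d(v)\in\Sigma$ by openness. So $d(v_0\otimes v^{\otimes e})=0$ for some $e>0$ and some generator $v_0$ of a one-dimensional module, and $v$ is an eigenvector by Lemma~\ref{L:constant}. Conversely, $d(v)\in\Sigma$ for every eigenvector. This gives (1).
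\end{proof}

From now on $\n$ is as in Lemma~\ref{L:weights}.

\begin{lemma}\label{L:trivial}
There are $N\geq1$ and $c\in A(N\n)(\kb)$ such that $E_c(V)$ is trivial for every module $V$.
\end{lemma}

\begin{proof}
For a cocharacter $\lambda$, let $H_\lambda\subseteq R(\kb)$ be the set of values $h(\infty)$, where $(\lambda,h)$ runs over the splittings of all configurations in $\bigcup_{N\geq1}A(N\n)(\kb)$.

\smallskip
\underline{Step 1.} We show that $H_\lambda$ is dense in $R$ for some $\lambda$.

Let $(\lambda,h)$ be a splitting of such a configuration $c$, and let $q\in\A^1\setminus\{0\}$ lie outside its support. In the coordinate $z'=z/(z-q)$, the point $q$ is at infinity and $z'^\lambda h=(z-q)^{-\lambda}z^\lambda h$. So $(\lambda,h)$ is also a splitting of $c$ in this coordinate, and $h(q)\in H_\lambda$.

Suppose that $H_\lambda$ is not dense. Choose a nonzero regular function on $R$ which vanishes on $H_\lambda^{-1}$. Write it as a matrix coefficient $g\mapsto\xi(gv)$ of an $R$-module $V$. Dividing $V$ by the largest submodule in $\ker\xi$, we may assume that $W=\ker\xi$ contains no nonzero submodule.

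For every $c$ with a splitting $(\lambda,h)$, we then have $h^{-1}v\in W\otimes\kb(z)$. By \eqref{eq:deg}, this vector spans a line subbundle of $E_c(W)$ of degree $\ord_0(z^\lambda v)$, a number which does not depend on $c$. On the other hand, either $W=0$, or $\mu_N(W)\to-\infty$ by Lemmas~\ref{L:drift}(1) and~\ref{L:weights}(1). So for large $N$, a general $c\in A(N\n)$ has no splitting with cocharacter $\lambda$. By Theorem~\ref{T:GH} and Lemma~\ref{L:weights}(2), this cannot happen for all $\lambda\in\mathcal{L}$.

\smallskip
\underline{Step 2.} Fix $\lambda$ with $H_\lambda$ dense. By \eqref{eq:split} and Lemma~\ref{L:weights}(1), $\lambda$ is orthogonal to all characters of $R$. The sum of its translates under the Weyl group is central and has the same property, so it is zero.

Let $e$ be the order of the Weyl group, and fix distinct $q_1,\ldots,q_e\in\A^1(\kb)$. For $\rho=(\rho_1,\ldots,\rho_e)\in R^e$, let $c(\rho)$ be the system of loops in $R$ which has the loop $(z-q_i)^\lambda\rho_i$ at $q_i$. If the $\rho_i$ represent the elements of the Weyl group, then a basis of weight vectors splits each $E_{c(\rho)}(V_j)$ into line bundles of degree $0$. Hence the bundles $E_{c(\rho)}(V_j)$, $1\leq j\leq m$, are trivial for $\rho$ in a nonempty open subset of $R^e$. By Step 1 we can choose such a $\rho$ with $\rho_i=h_i(\infty)$, where $(\lambda,h_i)$ is a splitting of a configuration $c_i\in A(N_i\n)$.

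\smallskip
\underline{Step 3.} We now shrink $c_i$ to the point $q_i$. Let $\Delta_i$ be the union of the lines $z=q_i+\epsilon p$ in the $(z,\epsilon)$-plane, where $p$ is $0$ or lies in the support of $c_i$. The $\Delta_i$ are disjoint over an open neighbourhood $I$ of $\epsilon=0$. The formula
\[
\tau_i(z,\epsilon)=(z-q_i)^\lambda\,h_i\Bigl(\frac{z-q_i}{\epsilon}\Bigr)
\]
defines a morphism $\A^2\setminus\Delta_i\to R$, since $h_i$ is regular at $\infty$. Define a vector bundle on $\PP^1\times I$ by taking $V_j\otimes\OO$ away from the $\Delta_i$ and using $\tau_i$ as the transition function near $\Delta_i$.

Over $\epsilon=0$ this bundle is $E_{c(\rho)}(V_j)$, which is trivial. For $\epsilon\neq0$, the function $\tau_i$ is the constant $\epsilon^\lambda$ times the value of $z^\lambda h_i$ at $(z-q_i)/\epsilon$. So over $\epsilon\neq0$ the bundle is $E_c(V_j)$, where $c$ is the union of the images of the $c_i$ under $z\mapsto q_i+\epsilon z$. This is a configuration of type $N\n$ with $N=\sum N_i$.

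For general $\epsilon$ all the $E_c(V_j)$ are therefore trivial. By \eqref{eq:split}, a splitting of $c$ has cocharacter $0$, and $E_c(V)$ is trivial for every irreducible $V$. An extension of trivial bundles on $\PP^1$ is trivial, so the same holds for every module.
\end{proof}

We return to $X$. Let $\phi$ be a rational map from a smooth variety to $G$, and let $\eta$ be a point of codimension $\leq1$ of the source. We identify prime divisors with their generic points, and use the following terms.

1) $\phi$ is \emph{admissible} at $\eta$ if the rational map $\phi x_0$ to $X$ is defined at $\eta$ and its value lies in no $G$-stable closed subset of codimension $\geq2$.

2) $\phi$ is \emph{good} at $\eta$ if $\phi x_0$ is defined and flat at $\eta$.

3) $\eta$ is a \emph{pole} of $\phi$ if $\phi$ is not defined at $\eta$.

Away from its poles $\phi$ is admissible. Admissibility is preserved by left multiplication with a map to $G$ that is defined at $\eta$. If $\phi x_0$ is dominant, then $\phi$ is good at $\eta$ if and only if $\phi x_0$ sends $\eta$ to a point of codimension $\leq1$. Indeed, the local ring of $X$ at such a point is a field or a discrete valuation ring. We also note:

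\smallskip
$(*)$ If $\phi:Y\to G$ is a morphism and $\Psi:Y'\to X$ is flat, then $(y,y')\mapsto\phi(y)\Psi(y')$ is flat.
\smallskip

This map is the composite of $\mathrm{id}\times\Psi$, an automorphism of $Y\times X$, and the projection to $X$.

A rational map $\psi:\A^a\times\PP^1\dashrightarrow G$ over $k$ is a \emph{pointed family} if it has the value $1$ at the generic point of $z=\infty$ and is admissible at every \emph{horizontal} divisor, that is, every prime divisor dominating $\A^a$.

\begin{lemma}\label{L:family}
There is a pointed family whose image lies in no proper closed subgroup of $G_{\kb}$.
\end{lemma}

\begin{proof}
Embed $G$ in $SL(V)$ over $k$. Take $N$ from Lemma~\ref{L:trivial}, and let $L$ be the function field of $A(N\n)$. The generic configuration $c=(\gamma_p)$ is defined over the separable closure $L^s$, and the Galois group of $L$ permutes its loops. By openness $E_c(V)$ is trivial. So there is a unique $g\in GL(V)(L^s(z))$ such that $g(\infty)=1$ and $g\gamma_p^{-1}$ is regular in $GL(V)$ at every point $p$. By uniqueness, $g$ is defined over $L$.

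Let $v\neq0$ be a vector in a representation of $GL(V)_{\kb}$. The morphism $[gv]$ from $\PP^1$ to projective space has degree
\begin{equation}\label{eq:gv}
-\sum_p\ord_p(gv)=-\sum_p\ord_p(\gamma_pv)=-N\,\n\cdot d(v).
\end{equation}
By Chevalley's theorem (\cite{bo91} 5.1), every closed subgroup of a linear algebraic group is the stabilizer of a line in a representation. If $v$ spans such a line for $G\subset GL(V)$, then \eqref{eq:gv} vanishes. So $[gv]$ is constant and equal to $[v]$, and $g\in G(L(z))$. The loops $g\gamma_p^{-1}$ are now regular in $G$, and \eqref{eq:gv} holds in every module.

Suppose that $g$ takes values in a proper closed subgroup of $G_{\kb}$. By Chevalley's theorem, $[gv]$ is constant for some $v$ which is not an eigenvector. This contradicts \eqref{eq:gv} and Lemma~\ref{L:weights}(1).

Outside the support of $c$, the map $g$ is regular. At a point $p_y$ of the support, $g=\kappa\gamma_y$ with $\kappa$ regular, and $y$ lies over the generic point of some $Y_j$. So $gx_0$ is defined there, with value $\kappa(p_y)\pi(y)$. A $G$-stable closed subset containing this point contains $\pi(Y_j)$, and so has codimension $\leq1$. Thus $g$ is a pointed family.
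\end{proof}

It remains to deal with the divisors which are not horizontal. A rational map from an affine space to $G$ is called \emph{conical} if it is defined over $k$, invariant under scalar multiplication, admissible at every divisor, and defined at some nonzero $k$-point with value $1$. The constant map $1$ on $\A^1$ is an example.

\begin{lemma}\label{L:product}
Let $\phi$ be a conical map and $\psi$ a pointed family. There is a conical map $\phi*\psi$ whose image has the same closure as the product of the images of $\phi$ and $\psi$.

Suppose also that $\psi$ is dominant and good at all horizontal divisors other than $z=\infty$, and that $\phi$ is good at its poles. Then $\phi*\psi$ can be chosen good at its poles, and good at every divisor if $\phi$ is dominant.
\end{lemma}

\begin{proof}
Let $x$ be the variables of $\phi$. The poles of $\phi$ are cones, so their union is the zero set of a form $\delta(x)$. As $G$ is affine, $\phi$ is a morphism where $\delta\neq0$.

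Using $G\subseteq SL(V)$, write
\[
\psi=1+\frac{z^{-1}\Psi_1}{1+z^{-1}\Psi_2},
\]
where $\Psi_1$ is a matrix polynomial and $\Psi_2$ a scalar polynomial in $z^{-1}$, with coefficients in $k(\A^a)$. Let $A\subseteq\A^a$ be a dense open subset on which these coefficients are regular. Then all poles of $\psi$ over $A$ are horizontal, so $\psi$ is admissible at all points of codimension $\leq1$ of $A\times\A^1$. Under the additional hypotheses, we shrink $A$ so that $\psi$ is good at all these points. This is possible by generic flatness.

Take new variables $y=(y_0,\ldots,y_a)$ and $t$, and put $[y]=(y_1/y_0,\ldots,y_a/y_0)$. Choose a nonzero form $\theta(y)$, divisible by $y_0$, such that $[y]\in A$ whenever $\theta(y)\neq0$. Let $b=\deg(\delta\theta)$. For a large integer $e$, define
\[
\zeta=\Bigl(\frac{t^{b}}{\delta(x)\theta(y)}\Bigr)^{e},\qquad
(\phi*\psi)(x,y,t)=\phi(x)\,\psi([y],\zeta).
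\]
This map is invariant under scalar multiplication.

On the open set $\delta\theta\neq0$, the morphism $(x,y,t)\mapsto(x,[y],\zeta)$ to $\{\delta\neq0\}\times A\times\A^1$ is flat. This gives the assertion on images. It also shows that $\phi*\psi$ is admissible at every divisor meeting this open set. Under the additional hypotheses it is good at these divisors, by $(*)$.

The coefficients of $\Psi_1$ and $\Psi_2$ at $[y]$ become polynomials after multiplication by a fixed power $\theta^{e_0}$. For $e>e_0$, the factor $\psi([y],\zeta)$ is therefore regular at every point with $\delta\theta=0$ and $t\neq0$, and congruent to $1$ modulo $(\delta\theta)^{e-e_0}$. In particular, if $\phi(x^*)=1$, then $(\phi*\psi)(x^*,0,1)=1$.

Let $D$ be a component of $\delta\theta=0$. For large $e$, the conjugate $\phi\,\psi([y],\zeta)\,\phi^{-1}$ has the value $1$ at $D$. So $(\phi*\psi)x_0$ is defined at $D$ and has the same value there as $\phi(x)x_0$. If $\delta$ vanishes on $D$, this is the value of $\phi x_0$ at a pole of $\phi$. If $\theta$ vanishes on $D$, it is the value of $\phi x_0$ at the generic point, and $D$ is not a pole of $\phi*\psi$. All remaining assertions follow.
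\end{proof}

\begin{proof}[Proof of Main Lemma]
\underline{Step 1.} Let $g$ be the pointed family of Lemma~\ref{L:family}. Its image $J$ is geometrically irreducible and contains $1$. The closures of the powers $J^i$ therefore increase and stabilize. Their limit is a closed submonoid of $G$, hence a subgroup, hence $G$. Applying Lemma~\ref{L:product} repeatedly, we get a dominant conical map
\[
\phi=(\cdots((1*g)*g)\cdots)*g:\A^b\dashrightarrow G.
\]

\smallskip
\underline{Step 2.} Consider the map $(x,x')\mapsto\phi(x)^{-1}\phi(x')$ on $\A^b\times\A^b$. We claim that it is good at every point $\eta$ of codimension $\leq1$ lying over the generic point of the first factor. If $\eta$ also lies over the generic point of the second factor, this follows from generic flatness and $(*)$. Otherwise $\eta$ is the generic point of $\A^b\times D$ for a prime divisor $D$. Since $\phi$ is dominant, the image of $\eta$ in $X$ is the generic point of the closure of $G\cdot(\phi x_0)(D)$. This has codimension $\leq1$ by admissibility, which proves the claim.

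Now define a dominant map on $\A^{2b}\times\PP^1$ by
\[
\psi(x,x',z)=\phi(x)^{-1}\phi(zx+x')=\phi(x)^{-1}\phi(x+z^{-1}x').
\]
It has the value $1$ along $z=\infty$. The morphism $(x,x',z)\mapsto(x,zx+x')$ is smooth for $z\neq\infty$, so by the claim $\psi$ is good at all other horizontal divisors. In particular, $\psi$ is a pointed family.

\smallskip
\underline{Step 3.} By Lemma~\ref{L:product}, $\phi_1=1*\psi$ is dominant and good at its poles. By the same lemma, $\phi_2=\phi_1*\psi$ is good at every divisor. As $\phi_2$ is conical, $\phi_2x_0$ descends to a rational map $\Phi:\PP^l\dashrightarrow X$ which takes the value $x_0$ at a $k$-point. The open set on which $\Phi$ is defined and flat contains all points of codimension $1$, so it is big.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Main Lemma gives (1)$\Rightarrow$(2). Conversely, a flat morphism as in (2) is dominant, so $\OO(X)\subseteq\OO(U)=k$. If (3) holds, every closed point lies on a rational curve through $x_0$, and this implies (1).

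Assume (1). Take $\Phi$ and $o$ from Main Lemma, and let $U\subseteq\PP^l$ be a big open subset on which $\Phi$ is flat. For a closed $S\subset X$ of codimension $\geq2$, put
\[
Z(S)=(\PP^l\setminus U)\cup(\Phi|_U)^{-1}(S).
\]
This is closed of codimension $\geq2$ in $\PP^l$.

\smallskip
\underline{Step 1.} We lift the points $P_i$ to arcs in $\PP^l$. Let $X_i$ be an affine neighbourhood of $P_i$. Choose a nonconstant form $F_i$ such that $\Phi$ restricts to a morphism from $\{F_i\neq0\}$ to $X_i\setminus\{P_i\}$. After replacing $F_i$ by a power, we may write the pullbacks of a finite set of generators of $k[X_i]$ as $F_{i\nu}/F_i$.

The closure of the graph of $\Phi$ in $\PP^l\times X$ maps onto $X$. Take an integral curve in it which passes through a point over $P_i$ and on which $F_i$ is not identically zero. Normalizing and completing this curve, we get a finite extension $k_i$ of $k$ and an arc $\eta_i\in\PP^l(k_i[[u]])$ with $F_i(\eta_i)\neq0$. The functions $F_{i\nu}/F_i$ are regular along $\eta_i$, and their values at $u=0$ define the point $P_i$.

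Choose distinct closed points $Q_i\in\A^1$ whose residue fields contain $k_i$. If $k$ is infinite, translates of primitive elements will do; if $k$ is finite, $\A^1$ has closed points of every degree. Since $k$ is perfect, $\widehat{\OO}_{Q_i}\cong k(Q_i)[[u]]$, and we regard $\eta_i$ as a point over this ring. Put $B=\{Q_1,\ldots,Q_r\}$. Write each $\eta_i$ as a vector of order $0$, and let $M$ exceed the orders of all the $F_i(\eta_i)$.

\smallskip
\underline{Step 2.} We prove (3) and its concrete form. Fix a closed $S\subset X$ of codimension $\geq2$. Apply Lemma~\ref{L:proj} to $Z(S)$ and $o$. We get $\ell:\PP^1\to\PP^l$ of degree $e\geq M\deg B$ which agrees with each $\eta_i$ modulo $u^M$. Write $\ell$ as a vector of binary forms, and let $\beta$ be the form defining $B$. Consider
\[
\ell_t=\ell+\beta^Mt,
\]
where $t$ runs over the affine space $T_0$ of vectors of forms of degree $e-M\deg B$.

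By the choice of $M$, the functions $F_{i\nu}(\ell_t)/F_i(\ell_t)$ are regular along $Q_i\times T_0$. Their values there do not depend on $t$ and define $P_i$. Outside $B$, the curve $\ell$ lies in $U\cup\{o\}$. So the rational map $(z,t)\mapsto f_t(z)=\Phi(\ell_t(z))$ is defined along $\PP^1\times\{0\}$. By properness of $\PP^1$, it is defined on $\PP^1\times T$ for an open neighbourhood $T$ of $0$ in $T_0$. We may assume that the vectors $\ell_t$, $t\in T$, have no zeros. Each $f_t$ agrees with $f_0$ on $B$, and it is nonconstant because $F_1(\ell_t)\neq0$.

The evaluation map $(\PP^1\setminus B)\times T\to\PP^l$ is smooth, since $\beta^Mt$ takes arbitrary values at each point outside $B$. Let $S'\subset X$ be any closed subset of codimension $\geq2$. The inverse image of $Z(S')$ has dimension less than $\dim T$, so it does not dominate $T$. Hence $f_t^{-1}(S')\subseteq B$ for general $t$. Thus $f_t$ is geometrically free over the $P_i$ for every $t\in T(k)$, and (3) holds.

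By construction $f_0^{-1}(S\setminus\{x_0\})\subseteq B$. If $k$ is infinite, then $T(k)$ is dense and $f_t^{-1}(S)\subseteq B$ for some $t\in T(k)$. This is the concrete form stated in the Introduction. Since $x_0$ is a smooth point, it shows in particular that any finite set of smooth closed points lies on a rational curve in $X^{sm}$.

\smallskip
\underline{Step 3.} We prove the assertions on freeness. A curve which is free over the $P_i$ is very free. Its very free deformations cover a dense subset of $X^{sm}_{\kb}$, and every section of $\Omega^1$ vanishes along each of them. So the vanishing of $H^0(X^{sm},\Omega^1)$ is necessary. In characteristic $0$, pullback by $\Phi$ embeds this space in the space of $1$-forms on a big open subset of $\PP^l$, which is zero.

Now assume that the orbit map is separable and that $H^0(X^{sm},\Omega^1)=0$. Let $X_0$ be the open orbit and $\mathfrak{g}$ the Lie algebra of $G$. The action gives a map $\iota:\Omega^1_{X^{sm}}\to\mathfrak{g}^*\otimes\OO$, which is the inclusion of a subbundle over $X_0$. We choose two finite sets of points over $\kb$.

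First, let $\Xi\subseteq\mathfrak{g}^*$ be the intersection of the fibres of this subbundle. Choose a nonempty finite subset of $X_0$ whose fibres already have intersection $\Xi$. We regard $\Xi$ as a finite-dimensional space of $1$-forms on $X_0$.

Second, let $D$ be a divisorial component of $X^{sm}\setminus X_0$, and let $D^\circ$ be the complement in $D$ of the other components. For $a\geq1$, the forms in $\Xi$ with a pole of order $\leq a$ along $D$ give a finite-dimensional space of sections of $\Omega^1(aD)|_{D^\circ}$. Choose finitely many points of $D^\circ$ such that no nonzero section in this space vanishes at all of them. Only finitely many pairs $(D,a)$ give a nonzero space.

By Step 2 there is a rational curve $f$ in $X^{sm}$, defined over $k$, through the $P_i$ and all the chosen points. Suppose that $\sigma$ is a nonzero section of $f^*\Omega^1$ over $\kb$. Then $\iota(\sigma)$ is a nonzero constant, and it lies in $\Xi$ by the first choice. The corresponding $1$-form does not extend to $X^{sm}$, so it has a pole along some $D$. By the second choice, its leading coefficient is nonzero at a point of $D^\circ$ on $f$. Hence $\sigma$ has a pole, a contradiction. So $H^0(f^*\Omega^1)=0$, which means that $f$ is very free.

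Finally, let $Q_i\in\A^1$ be points with $f(Q_i)=P_i$, and let $\beta(z)$ be the polynomial defining $B=\{Q_1,\ldots,Q_r\}$. Compose $f$ with $z\mapsto z+\beta(z)^2$. This does not change $f|_B$, and all summands of the pullback of $T_X$ now have degree $\geq2\deg B$. The new curve is free over the $P_i$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{C:toric} and~\ref{C:hom}]
For a toric variety the orbit map is an open immersion. So Corollary~\ref{C:toric} follows from Main Theorem and Example~\ref{E:toric}, applied over $\kb$.

In Corollary~\ref{C:hom}, each of (2) and (3) clearly implies (1), and (1) implies (2) by Main Theorem. If (1) holds, the sections of a vector bundle on $G/H$ inject into those of its pullback to a big open subset $U\subseteq\PP^l$. The direct image on $\PP^l$ of a vector bundle on $U$ is coherent, which gives (3).
\end{proof}

\begin{thebibliography}{KMM92}

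\bibitem[BB92]{bb92} F. Bien and A. Borel, \emph{Sous-groupes \'epimorphiques des groupes lin\'eaires alg\'ebriques I, II}, C. R. Acad. Sci. Paris S\'er. I Math. 315 (1992), 649--653 and 1341--1346.

\bibitem[BBK96]{bbk96} F. Bien, A. Borel and J. Koll\'ar, \emph{Rationally connected homogeneous spaces}, Invent. Math. 124 (1996), 103--127.

\bibitem[Bo91]{bo91} A. Borel, \emph{Linear algebraic groups}, second edition, Springer, 1991.

\bibitem[Ca92]{ca92} F. Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 539--545.

\bibitem[CS09]{cs09} Y. Chen and V. V. Shokurov, \emph{Strong rational connectedness of toric varieties}, arXiv:0905.1430.

\bibitem[CT26]{ct26} J.-C. Chen and H.-H. Tseng, \emph{Rational curves on Campana orbifolds}, arXiv:2611.15191.

\bibitem[Co95]{cox95} D. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995), 17--50.

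\bibitem[FW94]{fw94} G. Faltings and G. W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. 116 (1994), 109--138.

\bibitem[Gm89]{gr89} M. Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. 2 (1989), 851--897.

\bibitem[Gr57]{gr57} A. Grothendieck, \emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. 79 (1957), 121--138.

\bibitem[Ha68]{ha68} G. Harder, \emph{Halbeinfache Gruppenschemata \"uber vollst\"andigen Kurven}, Invent. Math. 6 (1968), 107--149.

\bibitem[HT08]{ht08} B. Hassett and Y. Tschinkel, \emph{Approximation at places of bad reduction for rationally connected varieties}, Pure Appl. Math. Q. 4 (2008), 743--766.

\bibitem[JLR26]{jlr26} E. Jovinelly, B. Lehmann and E. Riedl, \emph{Globally $F$-regular varieties are rationally chain connected}, arXiv:2611.25068.

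\bibitem[KM99]{km99} S. Keel and J. McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. 140 (1999), no. 669.

\bibitem[KMM92]{kmm92} J. Koll\'ar, Y. Miyaoka and S. Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. 1 (1992), 429--448.

\bibitem[Ko96]{kol96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[MT16]{mt16} J. Martens and M. Thaddeus, \emph{Variations on a theme of Grothendieck}, Compos. Math. 152 (2016), 62--98.

\bibitem[Mo24]{mo24} B. Moerman, \emph{Generalized Campana points and adelic approximation on toric varieties}, arXiv:2407.03048.

\bibitem[Wa26]{wa26} Y. Wang, \emph{The linear positive torsor presentation and arithmetic purity of strong approximation}, arXiv:2610.21762.

\bibitem[WXZ26]{wxz26} D. Wei, F. Xu and Y. Zhu, \emph{Arithmetic purity of strong approximation for toric varieties with constant global sections}, arXiv:2608.28204.

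\bibitem[Xu12]{xu12} C. Xu, \emph{Strong rational connectedness of surfaces}, J. Reine Angew. Math. 665 (2012), 189--205.

\bibitem[Xu26]{xu26} Z. Xu, \emph{Free rational curves on singular Fano varieties}, arXiv:2611.30137.

\bibitem[XX26]{xx26} J. Xu and Z. Xu, \emph{Very free curves on smooth open varieties}, arXiv:2612.40710.

\end{thebibliography}

\end{document}
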